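\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{mainresult}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\title{Triangulating 3-manifolds with edge degrees five and six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every triangulation of a closed 3-manifold has an edge of degree at most five, and it has one of degree at least six unless the fundamental group is finite. Brady, McCammond and Meier showed that the degrees four, five and six suffice to triangulate all closed orientable 3-manifolds.

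We prove that five and six suffice for every closed 3-manifold, orientable or not. In fact, every closed 3-manifold has a tetrahedrally close-packed triangulation in the sense of Frank and Kasper, and three of their four vertex links are enough.
\end{abstract}

\maketitle

\section{Introduction}

How evenly can the tetrahedra of a triangulated closed 3-manifold be distributed around its edges? The \emph{degree} of an edge is the number of tetrahedra that contain it. Euler's formula, applied to a vertex link, always yields an edge of degree at most five. If all edges have degree at most five, then the fundamental group is finite~\cite{Trout}. So no single degree can serve for all manifolds, and the only pair of consecutive degrees that might do so is five and six.

These two degrees are familiar from crystallography. A triangulation is \emph{tetrahedrally close-packed}, or \emph{TCP}, if every edge has degree five or six and no triangle has two edges of degree six. Frank and Kasper~\cite{FK1,FK2} used TCP triangulations of $\R^3$ to describe alloys, and showed that exactly four vertex links are possible. These are called $Z_{12},Z_{14},Z_{15},Z_{16}$ after their numbers of vertices. The best-known example is the crystal A15, which is dual to the foam of Weaire and Phelan~\cite{WP}. Sullivan's work on such foams~\cite{Sullivan} leads to the following question; see also~\cite{BMM,Frick,LSS}.

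\begin{que}\label{que:main}
Does every closed 3-manifold have a triangulation in which all edges have degree five or six? Does it even have a TCP triangulation?
\end{que}

To our knowledge both parts have remained open, and the closest general result is the following.

\begin{thm}[Brady, McCammond and Meier~\cite{BMM}]
Every closed orientable 3-manifold has a triangulation in which all edges have degree four, five or six.
\end{thm}

We answer both parts of Question~\ref{que:main} affirmatively, without assuming orientability.

\begin{mainresult}\label{thm:main}
Every closed 3-manifold $M$ has a TCP triangulation in which every vertex link is $Z_{12}$, $Z_{14}$ or $Z_{15}$.

Moreover, given a link\footnote{We require the components of a link to have solid torus neighbourhoods. This is automatic if $M$ is orientable.} $L$ in $M$, the triangulation can be chosen so that $L$ is a union of components of the graph formed by the edges of degree six.
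\end{mainresult}

Dually, every closed 3-manifold is filled by a combinatorial foam in which each bubble is bounded by twelve pentagons and at most three hexagons.

Our approach has a parallel in Planken's characterisation of the $(d+2)$-colourable triangulations of $\Sbb^d$~\cite{Planken}, which extends work of Heawood and of Joswig~\cite{Joswig}. There, a colouring is passed from each chamber to its neighbours. A divisibility condition in codimension two makes this consistent, and chambers are subdivided in order to meet that condition.

We pass a piece of the crystal A15 from cube to cube in a cubulation of $M$. This is consistent once the three directions in the cubes are coloured consistently, and the local obstruction to such a colouring is an edge of odd degree. Roughly, we call a coloured cubulation \emph{good} if its edges have degree four, except along disjoint circles where the degree is two or six; see Definition~\ref{dfn:good}. Near these circles the crystal has to be repaired, and we reduce the repair to a colouring problem in the plane. This gives the first half of the proof.

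\begin{lem}[Packing Lemma]\label{lem:packing}
Every closed 3-manifold with a good cubulation has a TCP triangulation in which every vertex link is $Z_{12}$, $Z_{14}$ or $Z_{15}$.
\end{lem}

Unlike a sphere, $M$ can also have global obstructions to a colouring. In the second half we remove these by inserting pieces that do not change the manifold.

\begin{mainresult}\label{thm:cubes}
Every closed 3-manifold has a good cubulation.
\end{mainresult}

\subsection{Related work}
Cooper and Thurston~\cite{CT} showed that five vertex links suffice to triangulate all closed orientable 3-manifolds, and a reduction to three is attributed to Walker. The triangulations of Cooper and Thurston are not TCP, but the idea of using a cubulation that is flat away from disjoint circles is theirs. TCP triangulations of particular families of manifolds appear in~\cite{Frick,LSS}. Elder, McCammond and Meier~\cite{EMM} studied the opposite condition, in which the degrees are five and six and no triangle has two edges of degree five. In contrast to Theorem~\ref{thm:main}, it forces the fundamental group to be word-hyperbolic.

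Layered TCP structures over tilings by squares and triangles go back to Frank and Kasper~\cite{FK2} and Sullivan~\cite{Sullivan}; Section~\ref{sec:layers} is a combinatorial variant of their construction. We also use Thurston's flat structure associated with two families of curves~\cite{Thurston}, and an observation on links in circle bundles that underlies Turaev's shadows~\cite{Turaev}.

\subsection{Organization of the paper}
Section~\ref{sec:defs} fixes the terminology. Section~\ref{sec:layers} builds TCP triangulations from plane tilings, and Section~\ref{sec:packing} deduces the Packing Lemma. Section~\ref{sec:gluing} shows that good cubulations can be glued along tori by arbitrary homeomorphisms. Theorems~\ref{thm:main} and~\ref{thm:cubes} are proved in Section~\ref{sec:proof}. Other dimensions and open problems are discussed in Section~\ref{sec:outlook}.

\section{Definitions and Terminology}\label{sec:defs}

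\subsection{Topology}
All triangulations are simplicial complexes. In a TCP triangulation, a vertex that lies on exactly $h$ edges of degree six has vertex link $Z_{12+h}$~\cite{FK1}.

For background on surgery we refer to~\cite{Rolfsen}. The \emph{exterior} of a link is the complement of an open tubular neighbourhood. A \emph{Dehn filling} of a 3-manifold is obtained by gluing solid tori to some of its boundary tori. We use the following classical theorem.

\begin{thm}[Lickorish~\cite{Lick1,Lick2}, Wallace~\cite{Wallace}]\label{thm:LW}
Every closed connected 3-manifold is a Dehn filling of the exterior of a link in $\Sbb^3$ or in the non-orientable $\Sbb^2$-bundle over $\Sbb^1$.
\end{thm}

\subsection{Coloured cubulations}\label{subsec:cubes}
A \emph{cubulation} of a compact surface or 3-manifold presents it as a finite union of unit squares or unit cubes, with some facets identified in pairs by isometries. It carries a piecewise Euclidean metric. The \emph{degree} of a cell of codimension two is the number of squares or cubes around it, counted with multiplicity.

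A \emph{colouring} of a cubulated 3-manifold assigns one of the colours $x,y,z$ to each edge, so that two edges of a cube have the same colour if and only if they are parallel. Colourings of cubulated surfaces are defined in the same way with two colours. We write $C_k$ for the cone obtained by gluing $k$ quadrants cyclically.

\begin{dfn}[Good]\label{dfn:good}
A coloured cubulation of a compact 3-manifold is \emph{good} if the following hold.
\begin{enumerate}[(1)]
\item The interior edges whose degree is not four form disjoint circles in the interior, the \emph{singular circles}. Each of them has a neighbourhood that is isometric, respecting the cubes, to the product of a circle with a disc around the apex of $C_2$ or $C_6$.
\item Away from the singular circles, the manifold is locally isometric to $\R^3$ or to a half-space.
\item Every boundary component is, as a cubulation, a product of two cycles of even length. We call the two factors its \emph{grid curves}.
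\end{enumerate}
A coloured cubulation of a compact surface is \emph{good} if interior vertices have degree two, four or six, boundary vertices have degree two, and boundary circles have even length. A manifold is \emph{good} if it has a good cubulation.
\end{dfn}

The product of a good surface and an even cycle of the third colour is good. The following two operations turn good surfaces into good surfaces.

\emph{Zipping.} Fold a boundary circle of length $2\ell$ onto a path of length $\ell$. The ends of the path get degree two and its other vertices get degree four. Topologically, this attaches a disc.

\emph{Slitting.} Take a straight path of length $\ell$ whose vertices are interior and have degree four. Cut along it, and attach a ring of $2\ell$ squares to the resulting circle. The ends of the path get degree six and the other vertices of the circle get degree four. The colouring extends because the circle is monochromatic. Topologically, this removes a disc.

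Multiplying by an even cycle gives two operations on good 3-manifolds. We can \emph{zip} either grid curve of a boundary torus, which yields the Dehn filling in which that curve bounds a disc. We can also \emph{slit} along an annulus that has a neighbourhood of the form $U\times\text{(even cycle)}$, where $U$ is a neighbourhood of a straight path in the square grid and the annulus lies over that path. This yields the exterior of the core of the annulus. The new grid curves are a meridian of the core and the longitude determined by the annulus.

\section{Layered triangulations}\label{sec:layers}

Consider a locally finite decomposition of the plane into combinatorial squares and triangles, called \emph{tiles}, any two of which meet in at most a vertex or an edge. Suppose that some of its edges are declared \emph{short}. A vertex that lies on $s$ squares, $t$ triangles and $r$ short edges has \emph{weight} $3s+2t-r$.

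\begin{dfn}[Pattern]
Such a decomposition is a \emph{pattern} if no short edge lies on a triangle and every vertex has weight $10$ or $12$.
\end{dfn}

The \emph{net} $\Gamma$ of a pattern is the following plane graph. Inside each square draw a 4-cycle, with one vertex assigned to each side. Inside each triangle draw one vertex, assigned to all three sides. For each edge $e$ of the pattern, join the two vertices assigned to $e$ by a path across $e$. This path has length one if $e$ is short, and length two otherwise. We call the paths of length one \emph{direct edges}.

All vertices of $\Gamma$ are bivalent or trivalent. There is a \emph{small face} of length four inside each square. There is a \emph{big face} around each vertex of the pattern, and its length is the weight of that vertex. Every vertex of $\Gamma$ lies on at most one small face and on at most one direct edge.

Every face is bounded by a cycle. A cycle that does not bound a small face visits at least three tiles, and so has length at least six. Hence two vertices at distance two have a unique common neighbour, unless they are opposite on a small face.

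The next fact is the simplest instance of the local-global principle in~\cite{Joswig,Planken}.

\begin{fact}\label{fact:colour}
The net of a pattern has a proper 2-colouring, unique up to exchanging the colours.
\end{fact}
\begin{proof}
Colour one vertex and extend along walks, changing the colour at each step. Going around a face restores the colour, since faces have length $4$, $10$ or $12$. The face boundaries generate all cycles, so the result does not depend on the walk.
\end{proof}

Let $\cP$ be a pattern, and fix such a colouring $c\colon V(\Gamma)\to\{0,2\}$. We define a simplicial complex $K(\cP)$. Its vertices are the \emph{copies} $(u,h)$ of the vertices $u$ of $\Gamma$, where $h\equiv c(u)\pmod 4$, and the \emph{centres} $(f,h)$, where $f$ is a big face and $h$ is an odd integer. We call $h$ the \emph{height}, and extend it linearly over simplices.

For odd $h$, every vertex of $\Gamma$ has exactly one copy with height in $\{h-1,h+1\}$. Using these copies, we take the following tetrahedra for each odd $h$:
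\begin{enumerate}
\item[(T1)] a trivalent vertex together with its three neighbours;
\item[(T2)] the four vertices of a small face;
\item[(T3)] three consecutive vertices of a big face $f$ together with $(f,h)$.
\end{enumerate}
For each even $h$ we add the following tetrahedra:
\begin{enumerate}
\item[(T4)] $(f,h-1)$, $(f,h+1)$, $(u,h)$ and $(u',h)$, where $u$ and $u'$ are two steps apart on the big face $f$.
\end{enumerate}

\begin{lem}\label{lem:product}
There is a homeomorphism $K(\cP)\to\R^2\times\R$ whose last coordinate is the height, and which commutes with raising all heights by four.
\end{lem}
\begin{proof}
Fix an odd $h$. We build a slab between the heights $h-1$ and $h+1$. Its cells are the tetrahedra (T1) and (T2) and, for each big face of length $2k$, a $k$-gonal antiprism on the copies of its vertices. The non-horizontal triangles of these cells correspond to the paths $uwu'$ in $\Gamma$. Each lies in exactly two cells. If $w$ is bivalent, these are two antiprisms. If $w$ is trivalent, they are the tetrahedron (T1) of $w$ and the cell of the face with corner $uwu'$.

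The section of the slab at height $h$ has a vertex for each edge of $\Gamma$, and a polygon for each face and each trivalent vertex. It is the decomposition of the plane by the medial graph of $\Gamma$, with the bigons at bivalent vertices collapsed to edges. In particular it is a plane.

The lower half of the slab is the mapping cylinder of a map from this plane to the bottom of the slab. This map does two things. For each vertex that has a copy at the bottom, it collapses the corresponding triangle or edge to a point. For each small face, it collapses the quadrilateral between two of these triangles to an edge. By the remark on common neighbours, no further cells are identified. Thus the map collapses a locally finite family of disjoint discs and arcs to arcs and points, in the standard way. Its mapping cylinder is therefore a product, level by level. The same holds for the upper half.

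Consecutive slabs are mirror images of each other, so their union is $\R^2\times\R$ in the required way. Now cone each antiprism from its centre. Two consecutive centres span a bipyramid over a horizontal $k$-gon, which we divide into $k$ tetrahedra around its axis. This produces exactly the tetrahedra (T3) and (T4).
\end{proof}

\begin{lem}\label{lem:degrees}
The triangulation $K(\cP)$ is TCP, and each of its vertex links is $Z_{12}$, $Z_{14}$ or $Z_{15}$.
\end{lem}
\begin{proof}
An edge between two copies either lies over an edge of $\Gamma$, or is horizontal and joins the ends of a path $uwu'$. The table counts the tetrahedra of each type at each kind of edge.
\begin{center}
\begin{tabular}{l|cccc|c}
edge & (T1) & (T2) & (T3) & (T4) & degree\\ \hline
between centres, face of length $2k$ & 0&0&0&$k$& 5 or 6\\
between a centre and a copy & 0&0&3&2&5\\
over an edge of a small face & 2&1&2&0&5\\
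over an edge with a bivalent end & 1&0&4&0&5\\
over a direct edge & 2&0&4&0&6\\
horizontal, $w$ bivalent & 0&0&4&2&6\\
horizontal, $w$ trivalent, in a big face & 2&0&2&1&5\\
horizontal, diagonal of a small face & 4&2&0&0&6
\end{tabular}
\end{center}

We check that no triangle has two edges of degree six. A triangle containing a centre has two edges from the second row. A horizontal triangle consists of the neighbours of a trivalent vertex, so it contains at most one diagonal of a small face. Every other triangle lies over a path $uwu'$. If its horizontal edge has degree six, then neither $uw$ nor $wu'$ is direct. Otherwise at most one of them is direct. So $K(\cP)$ is TCP.

Finally, we count the edges of degree six at each vertex. A centre lies on none or two. A copy of a bivalent vertex lies on none. A copy of the vertex inside a triangle lies on three. A copy of a vertex of a small face lies on one diagonal, and in addition on either one horizontal edge or two edges over a direct edge. So the number is always $0$, $2$ or $3$.
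\end{proof}

\section{The Packing Lemma}\label{sec:packing}

\subsection{The crystal}
Let $\cP_4$ be the tiling of $\R^2$ by squares with vertex set $(0,2)+4\Z^2$, without short edges. We draw its net periodically, as follows. The tile $[0,4]\times[-2,2]$ contains the small face with vertices $(1,0),(2,1),(3,0),(2,-1)$, and the bivalent vertices are the midpoints of its sides. We give $(0,0)$ the colour $0$ and place the centres over the vertices of $\cP_4$.

With the height as third coordinate, $K(\cP_4)$ is the classical linear triangulation A15 of $\R^3$~\cite{FK2,Sullivan}. We denote it by $\cA$. Its useful feature is that it is layered in all three directions at once.

\begin{fact}\label{fact:symmetry}
The triangulation $\cA$ is invariant under the reflections in the planes $x=2n$, $y=2n$ and $z=2n$ for $n\in\Z$, and under $(x,y,z)\mapsto(z,x,y)$.
\end{fact}
\begin{proof}
Invariance under the reflections is clear from the construction. Put $p=(0,0,0)$, $q=(2,2,2)$ and
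\begin{align*}
a&=(1,0,2), & b&=(2,1,0), & c&=(0,2,1),\\
a^\pm&=a\pm(2,0,0), & b^\pm&=b\pm(0,2,0), & c^\pm&=c\pm(0,0,2).
\end{align*}
Up to the reflections, the tetrahedra (T1)--(T4) are $pabc$, $qabc$ and
\[
pabb^-,\ pbcc^-,\ pcaa^-;\qquad qbaa^+,\ qcbb^+,\ qacc^+;\qquad aa^+bb^-,\ bb^+cc^-,\ cc^+aa^-.
\]
The cyclic permutation fixes the first two tetrahedra and permutes each group of three.
\end{proof}

\subsection{Two repairs}\label{subsec:repairs}
The cone $C_{2j}$ consists of $j$ copies of the half-plane $y\geq0$. Away from its apex it inherits the tiling $\cP_4$, together with the coloured net.

In terms of tiles, $C_{2j}$ consists of $j$ tiled half-planes $H_1,\dots,H_j$, which are copies of $y\geq2$, and $j$ one-way infinite rows of squares $S_1,\dots,S_j$. Let $v^i_n$, for $n\in\Z$, be the vertices along the boundary of $H_i$. One side of $S_i$ is the ray $v_0^iv_1^i\cdots$ and the other is the ray $v_0^{i+1}v_{-1}^{i+1}\cdots$, where $i$ is read modulo $j$. For $j=3$ and $j=1$, we change a bounded part around the apex to obtain a pattern $\cP_{2j}$.

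\emph{The pattern $\cP_6$.} Glue a triangle to the ends of the three rows, so that its vertices are $v_0^1,v_0^2,v_0^3$. In each $H_i$, declare all four sides of the square containing $v_0^iv_1^i$ to be short. Then $v_0^i$ has weight $3\cdot4+2-2=12$, and the other three vertices of that square have weight $10$. All remaining vertices have weight $12$.

\emph{The pattern $\cP_2$.} Delete the first two squares of the only row. This leaves a hole bounded by the cycle $v_{-2}v_{-1}v_0v_1v_2$, which we fill with five triangles around a new vertex. Declare the three edges of the path $v_2v_3v_{-3}v_{-2}$ to be short. The new vertex has weight $2\cdot5=10$. The vertices $v_0$ and $v_{\pm1}$ have weight $3\cdot2+2\cdot2=10$. The vertices $v_{\pm2}$ have weight $3\cdot3+2\cdot2-1=12$, and $v_{\pm3}$ have weight $10$. All remaining vertices have weight $12$.

In both cases no short edge lies on a triangle, so we have patterns. Outside a large disc the net is unchanged and connected. By Fact~\ref{fact:colour}, its inherited colouring there extends to the whole new net.

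\begin{proof}[Proof of the Packing Lemma (Lemma~\ref{lem:packing})]
Let $M$ be closed with a good cubulation. Rescale the cubes to have side length $4N$, where $N$ is a large integer.

Identify each cube with $[0,4N]^3$ so that the colour of each edge is its coordinate direction, and continue these identifications across faces. This gives isometric charts around all points outside the singular circles. Any two charts differ locally by a map
\[
(x,y,z)\longmapsto(\pm x+n_1,\ \pm y+n_2,\ \pm z+n_3),\qquad n_1,n_2,n_3\in4\Z .
\]
These maps preserve $\cA$ by Fact~\ref{fact:symmetry}. So $\cA$ pulls back consistently to the complement of the singular circles.

Consider a singular circle, of length $\ell\in4N\Z$. By the cyclic symmetry of $\cA$ we may assume that its colour is $z$. It has a neighbourhood $D_\rho\times\R/\ell\Z$, where $D_\rho$ is the disc of radius $\rho$ around the apex of $C_k$, with $k\in\{2,6\}$. We can take these neighbourhoods disjoint, with $\rho$ proportional to $N$.

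Let $K'$ be the quotient of $K(\cP_k)$ by the height translation $\ell$. By Section~\ref{subsec:repairs}, there is a radius $\rho_0$, independent of $N$, such that the pulled-back structure on $C_k\times\R/\ell\Z$ agrees with $K'$ near and outside the torus $T=\partial D_{\rho_0}\times\R/\ell\Z$. This identification preserves heights. By Lemma~\ref{lem:product}, the levels of $K'$ are planes, and $T$ meets each of them in a simple closed curve. Hence $T$ bounds a solid torus in $K'$ whose meridians are these curves.

Take $N$ so large that $\rho$ is much larger than $\rho_0$, and replace $D_{\rho_0}\times\R/\ell\Z$ by this solid torus. The meridians agree, so the manifold does not change. Do this for every singular circle.

Now $M$ is decomposed into tetrahedra. For large $N$, the union of the tetrahedra at any vertex has a neighbourhood isomorphic to a part of $K(\cP_2)$, $K(\cP_4)$ or $K(\cP_6)$. So the decomposition is a simplicial complex, and Lemma~\ref{lem:degrees} gives the required degrees and vertex links.
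\end{proof}

\section{Gluing along tori}\label{sec:gluing}

The aim of this section is the following proposition.

\begin{prop}\label{prop:gluing}
Let $X$ be a good 3-manifold, not necessarily connected. Then every manifold obtained from $X$ by identifying two of its boundary tori by a homeomorphism is good.
\end{prop}

We insert copies of $T^2\times[0,1]$ between the two tori. The first kind corrects lengths and colours. The \emph{type} of a boundary torus with ordered grid curves is $(m,i;n,j)$ if the first grid curve has length $m$ and colour $i$, and the second has length $n$ and colour $j$.

\begin{lem}\label{lem:adapter}
For any two types there is a good cubulation of $\Sbb^1\times\Sbb^1\times[0,1]$ whose boundary tori have these types, with the two circle factors as first and second grid curves at both ends.
\end{lem}
\begin{proof}
Let $k$ be the colour different from $i$ and $j$, and let $m'>0$ be even. Take a long cylinder of squares whose circumference has length $m$ and colour $i$, and whose other edges have colour $k$. Zip one end, and slit along a path of colour $k$ and length $m'/2$. The result is a good annulus. Its product with a cycle of length $n$ and colour $j$ joins the type $(m,i;n,j)$ to the type $(m',k;n,j)$.

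So we can replace the first colour by the unused one and choose the first length freely. By symmetry, the same holds for the second colour and length. Alternating the two moves runs through all six ordered pairs of colours and returns to the start. Hence we can reach any pair of colours by a sequence that uses both moves, and so any type.
\end{proof}

The second kind realises a Dehn twist.

\begin{lem}\label{lem:shear}
There is a good cubulation of $T^2\times[0,1]$ in which the grid curves, suitably oriented, have homology classes $u,v$ at one end and $u,u+v$ at the other.
\end{lem}
\begin{proof}
Cubulate the 3-torus $(\R/2\Z)^2\times\R/4\Z$ by a fine coordinate grid, rescaled to unit cubes. Consider the two vertical circles over $(\frac12,\frac12)$ and $(\frac32,\frac32)$, and the four horizontal circles
\[
c_1=\{y=0,z=1\},\quad c_2=\{x=0,z=2\},\quad c_3=\{y=1,z=3\},\quad c_4=\{x=1,z=4\}.
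\]
Remove all six circles by slitting along narrow annuli. Orient them in the positive coordinate directions, and orient their meridians by the right-hand rule. Let $m_1,l_1$ and $m_2,l_2$ be the meridians and longitudes of the vertical circles, and $\mu_i,\lambda_i$ those of $c_i$. Zip the four curves $\lambda_i$. We obtain a good manifold $W$ whose two boundary tori have grid curves $m_1,l_1$ and $m_2,l_2$.

\begin{claim}
The manifold $W$ is homeomorphic to $T^2\times[0,1]$.
\end{claim}
\begin{claimproof}
The exterior of the vertical circles is $\Sigma\times\Sbb^1$, where $\Sigma$ is a torus with two holes. Take the level $z=i$, remove a neighbourhood of $c_i$, and cap off with two meridian discs of the solid torus attached there. This gives an annulus $A_i$ in $W$.

The part of $W$ between $A_i$ and $A_{i+1}$, with indices modulo four, is $\Sigma\times[i,i+1]$ with 2-handles attached on opposite sides along $c_i$ and $c_{i+1}$. Seen from $A_i$, it consists of a collar, a 1-handle and a 2-handle. The handles cancel, because the projections of $c_i$ and $c_{i+1}$ to $\Sigma$ cross exactly once. So each part is a product, and $W$ is an annulus bundle over the circle. Since its boundary consists of two tori, it is $T^2\times[0,1]$.
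\end{claimproof}

\begin{claim}
In $H_1(W)$ we have $m_2=-m_1$ and $l_2=l_1+2m_1$.
\end{claim}
\begin{claimproof}
We first compute in the exterior of the six circles. The punctured tori $z=\frac12$ and $y=\frac14$ give $m_1+m_2=0$ and $\mu_2+\mu_4=0$.

Suppose that a coordinate circle of direction $e$ is moved in direction $e'$ across a removed circle of direction $e''$. Then its initial class minus its final class is $\det(e,e',e'')$ times the meridian of the removed circle. Move $\lambda_1$ to $\lambda_3$ by increasing first $y$ and then $z$. Move $\lambda_2$ to $\lambda_4$ by increasing first $x$ and then $z$. Move $l_1$ to $l_2$ by increasing first $x$ and then $y$. This gives
\[
\lambda_1-\lambda_3=m_1-\mu_2,\qquad \lambda_2-\lambda_4=-m_1+\mu_3,\qquad l_1-l_2=\mu_4-\mu_3 .
\]
In $W$ all $\lambda_i$ vanish. So $\mu_2=\mu_3=m_1$ and $\mu_4=-m_1$, and hence $l_1-l_2=-2m_1$.
\end{claimproof}

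Lift the cubulation to the double cover of $W$ given by the subgroup generated by $u=2m_1$ and $v=l_1$. This subgroup is also generated by $2m_2=-u$ and $l_2=u+v$. So both boundary tori of the cover are products of two even cycles, with the required classes. The other conditions for being good pass to covers.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gluing}]
With respect to the grid curves, the isotopy class of the gluing map is a matrix in $GL_2(\Z)$. If it is a signed permutation matrix, then we order and orient the grid curves accordingly and join the two tori using Lemma~\ref{lem:adapter}.

In general, the matrix is a product of signed permutation matrices and copies of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Insert one cubulation from Lemma~\ref{lem:shear} for each factor of the second kind. All remaining gluing maps are then signed permutations.
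\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:cubes}}\label{sec:proof}

By Proposition~\ref{prop:gluing}, it suffices to cut a given manifold along tori into good pieces.

\subsection{The pieces}

\begin{lem}\label{lem:products}
If $\Sigma$ is a disc or a M\"obius band, possibly with holes, then $\Sigma\times\Sbb^1$ is good.
\end{lem}
\begin{proof}
A ring of an even number of squares with one boundary circle zipped is a good disc. A rectangle of squares with two opposite sides identified by a flip is a good M\"obius band. Holes are created by subdividing and slitting. Now multiply by an even cycle.
\end{proof}

A \emph{two-coloured diagram} on a surface is a pair $(\alpha,\beta)$ with the following properties. Each of $\alpha$ and $\beta$ is a finite union of disjoint two-sided simple closed curves, the two families are transverse, and every curve meets a curve of the other family.

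\begin{lem}\label{lem:block}
Let $(\alpha,\beta)$ be a two-coloured diagram, and let $\Sigma$ be a regular neighbourhood of $\alpha\cup\beta$. Let $L$ be a link in $\Sigma\times\Sbb^1$ with one component for each curve of the diagram, projecting homeomorphically onto that curve. Then the exterior of $L$ is good.
\end{lem}
\begin{proof}
Write $\Sbb^1=\R/8\Z$. After a vertical isotopy, the two points of $L$ over each crossing are antipodal. Define $g\colon\alpha\cup\beta\to\Sbb^1$ to be the height of $L$ on $\alpha$, and the height of $L$ minus four on $\beta$. This map is well-defined and continuous, and it extends to $\Sigma$ because $\Sigma$ retracts onto $\alpha\cup\beta$. The homeomorphism $(p,t)\mapsto(p,t-g(p))$ takes $L$ to $(\alpha\times\{0\})\cup(\beta\times\{4\})$. So we may assume that $L$ is this link.

Attach a disc to each boundary circle of $\Sigma$. The cell decomposition of this closed surface dual to $\alpha\cup\beta$ has one quadrilateral for each crossing. Make each quadrilateral an $8\times8$ grid whose midlines lie in $\alpha$ and $\beta$. Give the edges parallel to $\alpha$ the colour $x$, and those parallel to $\beta$ the colour $y$. All vertices have degree four, except possibly the centres of the attached discs.

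Such a centre has even degree $2k$, since the colours alternate around it. Cut along the $k$ edges of colour $x$ at the centre, and attach a ring of $2k$ squares to the resulting circle. The centre splits into $k$ vertices of degree four, and the other ends of the $k$ edges get degree six. The colouring extends over the ring. Doing this at every centre gives a good cubulation of $\Sigma$, in which the curves of the diagram are straight even cycles through vertices of degree four.

Multiply by a cycle of length eight and colour $z$. The annuli in $\alpha\times[0,1]$ and $\beta\times[4,5]$ are disjoint from each other and from the singular circles. They have product neighbourhoods because the curves are two-sided. Slitting along them gives the exterior of $L$.
\end{proof}

\subsection{Making a diagram two-coloured}
Let $F$ be a disc or a M\"obius band, and let
\[
Y=\partial(F\times D^2)=(F\times\Sbb^1)\cup(\partial F\times D^2).
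\]
Then $Y$ is $\Sbb^3$ or the non-orientable $\Sbb^2$-bundle over $\Sbb^1$, respectively. Say that a link $L'$ in $Y$ \emph{dominates} a link $L$ if the exterior of $L$ is a Dehn filling of the exterior of $L'$. This relation is transitive, and a link dominates its sublinks. We use two standard surgery moves.

\emph{Twisting.} Let $D$ be a disc that meets $L$ transversely in interior points, and let $L'$ arise from $L$ by a full twist along $D$. The exteriors of $L\cup\partial D$ and $L'\cup\partial D$ are homeomorphic, so $L'\cup\partial D$ dominates $L$.

\emph{Sliding.} Let $J$ be a framed knot disjoint from $L$, and let $R$ be a small meridian of $J$. Surgery on $J$ with its framing, together with $0$-surgery on $R$, does not change the exterior of $L$. Let $L'$ arise from $L$ by handle slides over $J$. These slides are isotopies in the surgered manifold, so $L'\cup J\cup R$ dominates $L$.

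\begin{lem}\label{lem:diagram}
Every link $L$ in $Y$ is dominated by a link in the interior of $F\times\Sbb^1$ whose components project homeomorphically onto the distinct curves of a two-coloured diagram on $F$.
\end{lem}
\begin{proof}
We proceed in three steps.

\emph{Step 1: we may assume that $L$ is homotopic in $Y$ to $L_0=\alpha_0\times\{0\}$, where $\alpha_0$ is a union of disjoint two-sided simple closed curves in $F$.}
If $F$ is a disc, take small circles for $\alpha_0$. If $F$ is a M\"obius band, then $\pi_1(Y)=\Z$. The components of $L$ have even classes, since they have orientable neighbourhoods. A curve $J$ in $F\times\{0\}$ parallel to the boundary has class two, and we may assume that it misses $L$. Add $J$ and its meridian, and slide the components of $L$ over $J$ until they are null-homotopic. Now let $\alpha_0$ consist of the projection of $J$ and small circles.

\emph{Step 2: $L$ is dominated by $L_0$ together with the boundaries of disjoint thin bands that are immersed by the projection to $F$.}
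A generic homotopy from $L$ to $L_0$ consists of ambient isotopies and finitely many crossing changes. Each crossing change is a twist along a small disc that meets the link in two points. Such a disc can be shrunk to a thin band around an arc joining these points. So the discs already used, carried along by the isotopies, can be kept away from later crossing changes. Hence $L$ is dominated by $L_0\cup\partial D_1\cup\dots\cup\partial D_n$, where the $D_i$ are disjoint thin bands, each pierced by $L_0$ once near either end.

Keeping $L_0$ fixed, push the core arcs of the bands out of the solid torus $\partial F\times D^2$. Arrange that they leave $L_0$ horizontally, and that they project to immersed arcs in general position with respect to each other and to $\alpha_0$. It remains to make the bands nowhere vertical. A full twist in a band can be traded for a curl in the projection of its core. At an end, a band only has to be transverse to $L_0$, so it can be tilted from the vertical to either side. The two choices differ by a half twist. Thus all twists can be removed.

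\emph{Step 3: removing the crossings between bands.}
At each double point of the projected cores, choose one of the two strands, and let $D$ be its band. Delete a short piece of $D$ there, so that the other strand passes through the gap in the projection. This splits $D$ into two bands $D'$ and $D''$. Bridge the gap by an unknotted ring $R$ that links $\partial D'$ and $\partial D''$ once each, as in a chain.

This is an instance of sliding. Indeed, let $J$ be the boundary of a slightly shrunken copy of $D''$, framed by $D''$, and let $R$ be a meridian of $J$ at the gap. Sliding $\partial D$ over $J$ cancels the part of $\partial D$ that runs along $D''$, and leaves $\partial D'$ passing once through $R$. So the new link dominates the old one. We tilt $R$ so that it projects to a simple closed curve near the double point.

After this has been done at all double points, the bands project to disjoint embedded discs. Let $\beta$ be the union of their boundaries. Let $\alpha$ consist of $\alpha_0$ and the projections of the rings; these curves are disjoint and two-sided. If a curve of $\alpha_0$ misses $\beta$, we add one more component to the link, over a small circle that crosses this curve, and put that circle into $\beta$. Then $(\alpha,\beta)$ is a two-coloured diagram.
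\end{proof}

\subsection{Assembling the manifold}

\begin{proof}[Proof of Theorem~\ref{thm:cubes}]
We may assume that $M$ is connected. By Theorem~\ref{thm:LW} and Lemma~\ref{lem:diagram}, it is a Dehn filling of the exterior of a link $L'$ in $Y$ that lies over a two-coloured diagram $(\alpha,\beta)$. Let $\Sigma$ be a regular neighbourhood of $\alpha\cup\beta$ in the interior of $F$. Then $M$ is obtained by gluing the following pieces along their boundary tori:
\begin{enumerate}[(1)]
\item the exterior of $L'$ in $\Sigma\times\Sbb^1$;
\item the product of $\Sbb^1$ with the closure of $F\setminus\Sigma$;
\item the solid torus $\partial F\times D^2$ and the solid tori of the Dehn filling.
\end{enumerate}
The first piece is good by Lemma~\ref{lem:block}. Every compact connected subsurface of $F$ is a disc or a M\"obius band, possibly with holes, so the other pieces are good by Lemma~\ref{lem:products}. By Proposition~\ref{prop:gluing}, $M$ is good.
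\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion follows from Theorem~\ref{thm:cubes} and the Packing Lemma.

For the second, move $L$ off the filling tori of Theorem~\ref{thm:LW} and add it to the link in $Y$. Then, in the proof of Theorem~\ref{thm:cubes}, each component of $L$ is the core of one of the solid tori in (3). This solid torus is cubulated as a product $D\times\Sbb^1$, and Proposition~\ref{prop:gluing} does not alter its cubulation.

For large $N$, the proof of the Packing Lemma triangulates a region $U\times\Sbb^1$ of it like the layered complex over a large part of $\cP_4$, where $U$ lies inside one square of $D$. The centres over one big face in $U$ form a circle of edges of degree six, and they lie on no other such edges. This circle is a component of the graph in question, and it is a core of the solid torus. An isotopy moves it onto the corresponding component of $L$.
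\end{proof}

\section{Outlook}\label{sec:outlook}

The first part of Question~\ref{que:main} makes sense in every dimension $d\geq2$, with degrees taken at the $(d-2)$-simplices. Well-known counting arguments show that $d=3$ is the only dimension in which the answer is positive. For $d=2$, the number of vertices of degree five equals $6\chi$, so $\chi\geq0$. For $d=4$, the Dehn--Sommerville relations give $\chi=f_0-f_2/2+f_4$, where $f_i$ is the number of $i$-simplices. If all degrees are at least five, then $10f_4\geq5f_2$ and so $\chi\geq f_0$. This excludes $\Sbb^4$, and by passing to links of simplices it excludes all combinatorial manifolds of dimension at least five.

In our construction the vertex link $Z_{15}$ occurs only near the singular circles, so its proportion tends to zero as $N$ grows. We do not know whether it can be avoided altogether. In the dual picture, this would leave only the two bubbles of the Weaire--Phelan foam.

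\begin{que}
Does every closed 3-manifold have a triangulation in which every vertex link is $Z_{12}$ or $Z_{14}$?
\end{que}

Theorem~\ref{thm:main} prescribes some components of the graph of edges of degree six, but gives no control over the others.

\begin{que}
Which embedded graphs in $\Sbb^3$ occur as the entire graph of edges of degree six of a TCP triangulation?
\end{que}

\end{document}
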